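\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsfonts, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
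\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\title[Elliptic curves with no new points in a given number field]{Elliptic curves of positive rank with no new points in a given number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Work on Hilbert's tenth problem has raised the question whether, for each number field $K$, some elliptic curve over $\Q$ has the same positive rank over $\Q$ and over $K$. We answer it affirmatively when the Galois action on the embeddings of $K$ is semisimple modulo $3$ and the normal closure of $K$ does not contain $\sqrt{-3}$. The first condition holds for all Galois fields of degree prime to $3$, and for all fields of degree $n$ prime to $3$ with group $S_n$ or $A_n$. The curves that we construct have infinitely many rational points and acquire no new point over $K$.
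\end{abstract}
\maketitle

\section{Introduction}

Elliptic curves have been used to construct diophantine definitions in rings of algebraic integers since the work of Denef \cite{Den80}. The curves needed for this purpose have many points, but do not gain any in a prescribed extension. Following \cite{MRS24}, an elliptic curve $E$ over $\Q$ is {\bf diophantine stable} for a number field $K$ if $E(K)=E(\Q)$, and {\bf rank stable} if these two groups have the same rank. The following criterion was proved by Poonen for rank one \cite{Poo02}, cf.~\cite{CPZ05}, and in general by Poonen and by Shlapentokh \cite{Shl08}:

\begin{theorem}[Poonen, Shlapentokh]
If there is an elliptic curve $E$ over $\Q$ with
\begin{equation}\label{eq:stable}
0<\rk E(\Q)=\rk E(K),
\end{equation}
then $\Z$ is diophantine in the ring of integers of $K$.
\end{theorem}

This leads to the question whether every number field $K$ admits a curve satisfying \eqref{eq:stable}. Mazur and Rubin \cite{MR10} constructed rank stable curves of positive rank for cyclic extensions of prime degree, assuming the finiteness of Tate--Shafarevich groups. Unconditional rank stability results for special families of extensions were obtained for example in \cite{GFP20}. Hilbert's tenth problem for rings of integers was finally settled by Koymans and Pagano \cite{KP24} and by Alp\"oge, Bhargava, Ho and Shnidman \cite{ABHS25}, using a reduction to quadratic extensions, and Zywina \cite{Zyw25} found rank stable elliptic curves of rank one for every quadratic extension. The reduction to quadratic extensions does not produce a curve satisfying \eqref{eq:stable} for the original field. This condition has since reappeared as a hypothesis in the work of Pasten and Vidaux \cite{PV26} on Hilbert's tenth problem for number fields, cf.~\cite[\S1.2]{BB26}.

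We construct such curves for large classes of fields of unbounded degree, including the generic fields of every degree prime to $3$:

\begin{theorem}\label{thm:main.1}
Let $K$ be a number field of degree $n$, let $L$ be its normal closure, and suppose that $\sqrt{-3}\notin L$. Assume that
\begin{enumerate}
\item[(i)] $[L:\Q]$ is prime to $3$, or
\item[(ii)] $n$ is prime to $3$ and $\Gal(L/\Q)$ is $S_n$ or $A_n$.
\end{enumerate}
Then there are elliptic curves $E$ over $\Q$, with infinitely many different $j$-invariants, such that $E(\Q)$ is infinite and $E(K)=E(\Q)$.
\end{theorem}

This is a special case of Theorem \ref{thm:main.2}, in which (i) and (ii) are replaced by the semisimplicity of a permutation module. The result is unconditional, but it does not answer the question for all number fields. In particular, it says nothing about fields of degree divisible by $3$.

The proof is a descent by $3$-isogeny. As in \cite{KP24} and \cite{Zyw25}, we work in a family with an explicit rational point, and the last primes of bad reduction are found as simultaneous prime values of linear forms. Here we use the theorem of Frei, K\"onig and Tinkov\'a \cite{FKT24}, which prescribes the Frobenius class of each of these primes. It gives no control over the residue symbols between their prime factors in $L$, on which the Selmer groups over $K$ depend in general. We therefore first adjust the Selmer groups by auxiliary primes, in the manner of \cite{MR10}, until the last primes annihilate them whatever these symbols are, see Proposition \ref{prp:last}.

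\section{Selmer groups}

\subsection{Permutation modules}

For a number field $K$ let $X_K$ be the set of embeddings of $K$ into $\overline{\Q}$, and let $N_K\subseteq\F_3[X_K]$ be the submodule of vectors with coordinate sum zero. We call $K$ {\bf $3$-semisimple} if the Galois module $\F_3[X_K]$ is semisimple.

\begin{lemma}\label{lem:semisimple}
If $K$ is $3$-semisimple, then $3\nmid[K:\Q]$, we have $\F_3[X_K]=\F_3\oplus N_K$, and $N_K$ is a direct sum of non-trivial simple modules.
\end{lemma}

\begin{proof}
The action on $X_K$ is transitive, so the fixed vectors are the constant ones. A complement of $N_K$ is a trivial module, hence consists of the constant vectors. Therefore $(1,\dots,1)\notin N_K$, and all three claims follow.
\end{proof}

\begin{example}\label{ex:Maschke}
If the normal closure of $K$ has degree prime to $3$, then $K$ is $3$-semisimple by Maschke's theorem.
\end{example}

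\begin{example}\label{ex:symmetric}
Let $3\nmid n$, so that $\F_3^n=\F_3\oplus N$, where $N$ is the sum-zero subspace. A non-zero $x\in N$ has two different coordinates $x_i\neq x_j$, and $x-(i\,j)x$ is a non-zero multiple of $e_i-e_j$. Hence $N$ is a simple $S_n$-module. By Clifford's theorem it is also semisimple over $A_n$. Thus every field of degree $n$ with group $S_n$ or $A_n$ is $3$-semisimple.
\end{example}

\subsection{Local conditions}

From now on $L/\Q$ is a finite Galois extension with $\sqrt{-3}\notin L$. We write $G=\Gal(L/\Q)$ and $M=L(\mu_3)$, so that
$$
\Gamma:=\Gal(M/\Q)=G\times\{\pm1\}.
$$
Let $c\in G$ be a complex conjugation, and for $p$ unramified in $L$ let $\Fr_p\in G$ be a Frobenius element. For a Galois extension $F/\Q$ we denote by $F^{\ab}$ its maximal abelian subextension. We fix a positive integer $f$, divisible by $210$ and by all primes ramified in $M$, such that $M^{\ab}\subseteq\Q(\mu_f)$.

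Let $\mcS$ be a set of representatives for the non-trivial simple $\F_3[G]$-modules that are direct summands of $\F_3[G/H]$ for some subgroup $H$. For $S\in\mcS$, the ring $k_S:=\End_G(S)$ is a finite field, and we put $d_S:=\dim_{k_S}S$.

A {\bf type} is a pair $\Sigma=(P,Q)$ of disjoint finite sets of primes not dividing $f$, such that $q\equiv1\pmod 3$ for all $q\in Q$. A type $(P',Q')$ {\bf extends} $\Sigma$ if $P\subseteq P'$ and $Q\subseteq Q'$. For a finite $\F_3[G]$-module $S$ and a prime $p$ we define
$$
\mcL_p:=\begin{cases}
0&\text{if }p\in P,\\
H^1(\Q_p,S)&\text{if }p\in Q,\\
H^1_{\mathrm{ur}}(\Q_p,S)&\text{otherwise,}
\end{cases}
$$
where $H^1_{\mathrm{ur}}$ is the kernel of the restriction to the inertia group. Let $S^D:=\Hom(S,\mu_3)$, and let $\mcL_p^\perp\subseteq H^1(\Q_p,S^D)$ be the annihilator of $\mcL_p$ under local Tate duality. The {\bf Selmer groups} of $\Sigma$ are the finite groups
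\begin{align*}
V_\Sigma(S)&:=\big\{\xi\in H^1(\Q,S)\;\big|\;\xi_p\in\mcL_p\text{ for all }p\big\},\\
U_\Sigma(S)&:=\big\{\xi\in H^1(\Q,S^D)\;\big|\;\xi_p\in\mcL_p^\perp\text{ for all }p\big\}.
\end{align*}
Both are compatible with direct sums. For $S\in\mcS$ they are vector spaces over $k_S$, and we denote their dimensions by $v_\Sigma(S)$ and $u_\Sigma(S)$.

\begin{lemma}\label{lem:Wiles}
For every type $\Sigma=(P,Q)$ and every $S\in\mcS$,
$$
v_\Sigma(S)-u_\Sigma(S)=\sum_{q\in Q}\dim_{k_S}S^{\Fr_q}-\sum_{p\in P}\dim_{k_S}S^{\Fr_p}-\dim_{k_S}S^{c}.
$$
\end{lemma}

\begin{proof}
The formula of Greenberg and Wiles \cite[(8.7.9)]{NSW} reads
$$
\frac{\#V_\Sigma(S)}{\#U_\Sigma(S)}=\frac{\#H^0(\Q,S)}{\#H^0(\Q,S^D)}\prod_{p\leq\infty}\frac{\#\mcL_p}{\#H^0(\Q_p,S)},
$$
where $\mcL_\infty=H^1(\mathbb{R},S)=0$. We have $H^0(\Q,S)=0$ because $S$ is simple and non-trivial, and $H^0(\Q,S^D)=0$ because $(1,-1)\in\Gamma$ acts on $S^D$ by $-1$. The factor at $\infty$ is $1/\#S^c$, the factor at $p\in P$ is $1/\#S^{\Fr_p}$, and the factor at a prime outside $P\cup Q$ is $1$. For $q\in Q$, the local Euler characteristic formula and local duality show that the factor is $\#H^0(\Q_q,S^D)$. As $\mu_3\subseteq\Q_q$, this equals $\#(S/(\Fr_q-1)S)=\#S^{\Fr_q}$.
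\end{proof}

\subsection{Descent by \texorpdfstring{$3$}{3}-isogeny}

For integers $a,b$ with $b(a^3-27b)\neq0$ we consider the elliptic curve
$$
E_{a,b}:\quad y^2+axy+by=x^3.
$$
It has $\Delta=b^3(a^3-27b)$ and $c_4=a(a^3-24b)$, and $T=(0,0)$ is a point of order $3$. Given a type $\Sigma=(P,Q)$, we say that $E_{a,b}$ is {\bf of type $\Sigma$} if $P$ is the set of prime divisors of $b$ and $Q$ is the set of prime divisors of $a^3-27b$. In this case $c_4$ is prime to $\Delta$, so the equation is minimal and the curve is semistable.

Let $E=E_{a,b}$, let $\phi:E\to E'=E/\langle T\rangle$ be the quotient map, and let $\hat\phi$ be its dual. For every field $F\supseteq\Q$ there are injective connecting homomorphisms
$$
\delta:E'(F)/\phi E(F)\longrightarrow H^1(F,\Z/3\Z),\qquad
\hat\delta:E(F)/\hat\phi E'(F)\longrightarrow H^1(F,\mu_3)=F^\times/F^{\times3}.
$$
The following computation is standard, cf.~\cite{Fis01} for isogenies of degree $5$ and $7$.

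\begin{lemma}\label{lem:local}
Suppose that $E$ is of type $(P,Q)$, and let $F$ be a finite extension of $\Q_p$.
\begin{enumerate}
\item[(i)] If $p\in P$, then $\delta=0$.
\item[(ii)] If $p\in Q$, then $\hat\delta=0$.
\item[(iii)] Otherwise, the image of $\delta$ consists of unramified classes, and the image of $\hat\delta$ consists of classes of units.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The reduction is $y^2+axy=x^3$ with $a\neq0$. This is a split nodal cubic, and $T$ reduces to the node. Hence $E$ is a Tate curve $\Gm/\tau^\Z$ over $\Q_p$, and $\langle T\rangle$ is generated by a cube root $\tau'\in\Q_p$ of $\tau$. Then $\phi$ is the projection $\Gm/\tau^\Z\to\Gm/\tau'^{\,\Z}$, which is surjective on $F$-points.

(ii) The reduction is multiplicative, and $T$ reduces to a smooth point of order $3$ because $p\nmid b$. As $3\nmid p+1$, the reduction is split. So $E=\Gm/\tau^\Z$ with $\langle T\rangle=\mu_3$. Now $E'=\Gm/\tau^{3\Z}$, and $\hat\phi$ is the projection, which is surjective on $F$-points.

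(iii) The curve extends to an elliptic curve over the valuation ring $\mathcal{O}_F$. Since $T$ does not reduce to the origin, it generates a constant subgroup scheme $\Z/3\Z$, also if $p=3$. The isogenies $\phi$ and $\hat\phi$ therefore extend to $\mathcal{O}_F$, with kernels $\Z/3\Z$ and $\mu_3$. So $\delta$ and $\hat\delta$ factor through the flat cohomology groups $H^1(\mathcal{O}_F,\Z/3\Z)=H^1_{\mathrm{ur}}(F,\Z/3\Z)$ and $H^1(\mathcal{O}_F,\mu_3)=\mathcal{O}_F^\times/\mathcal{O}_F^{\times3}$, respectively.
\end{proof}

We call a type $\Sigma$ {\bf acyclic} if $U_\Sigma(S)=0$ and $V_\Sigma(S)=0$ for every $S\in\mcS$.

\begin{proposition}\label{prp:descent}
Suppose that $E$ is of an acyclic type $\Sigma$, and let $K\subseteq L$ be $3$-semisimple. Then the kernel of $\Tr:E(K)\to E(\Q)$ is finite of order prime to $3$.
\end{proposition}

\begin{proof}
Write $X=X_K$. The module $\F_3[X]$ is self-dual, and the decomposition $\F_3[X]=\F_3\oplus N_K$ of Lemma \ref{lem:semisimple} is orthogonal. Shapiro's lemma gives identifications
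$$
H^1(\Q,\F_3[X])=H^1(K,\Z/3\Z),\qquad H^1(\Q,\F_3[X]^D)=H^1(K,\mu_3),
$$
under which the summands $H^1(\Q,N_K)$ and $H^1(\Q,N_K^D)$ are the kernels of the corestriction to $\Q$. The corresponding local identifications respect unramified classes and the duality pairings. By local class field theory, units annihilate the unramified characters. Hence, by Lemma \ref{lem:local}, the maps $\delta$ and $\hat\delta$ over $K$ take their values in $V_\Sigma(\F_3[X])$ and $U_\Sigma(\F_3[X])$, respectively.

Let $B$ and $B'$ be the kernels of the trace on $E(K)\otimes\Z_3$ and $E'(K)\otimes\Z_3$. As $3\nmid[K:\Q]$, they are direct summands, with complements $E(\Q)\otimes\Z_3$ and $E'(\Q)\otimes\Z_3$, and $\phi$ and $\hat\phi$ respect these decompositions. The connecting maps carry trace to corestriction, so we obtain injections
$$
B'/\phi B\longrightarrow V_\Sigma(N_K),\qquad B/\hat\phi B'\longrightarrow U_\Sigma(N_K).
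$$
Both targets vanish, since $N_K$ is a direct sum of members of $\mcS$. Thus $B=\hat\phi\phi B=3B$. As $E(K)$ is finitely generated, $B=0$, which is the claim.
\end{proof}

\section{Auxiliary primes}

In this section we study how the Selmer groups change when a type is extended. No elliptic curves are involved. A type $(P,Q)$ is {\bf full} if every element of $G$ is conjugate to $\Fr_p$ for some $p\in P$. Extensions of full types are full.

\begin{lemma}\label{lem:injective}
If $\Sigma$ is full and $S\in\mcS$, then the restriction to $M$ is injective on $U_\Sigma(S)$ and on $V_\Sigma(S)$.
\end{lemma}

\begin{proof}
The central element $(1,-1)\in\Gamma$ acts on $S^D$ by $-1$, so $H^1(\Gamma,S^D)=0$. This proves the claim for $U_\Sigma(S)$.

A class $\xi\in V_\Sigma(S)$ that vanishes over $M$ lies in $H^1(\Gamma,S)=H^1(G,S)$. It is locally trivial at the primes in $P$, so it vanishes on every cyclic subgroup of $G$. Choose $H$ such that $S$ is a direct summand of $\F_3[G/H]$. Then $H^1(G,S)$ is a direct summand of $H^1(G,\F_3[G/H])\cong\Hom(H,\F_3)$. This isomorphism is the restriction to $H$ followed by the projection to the coordinate of the trivial coset. The homomorphism corresponding to $\xi$ therefore vanishes on every cyclic subgroup of $H$, so $\xi=0$.
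\end{proof}

Let $(W_S)_{S\in\mcS}$ be one of the two families $(U_\Sigma(S))_{S\in\mcS}$ and $(V_\Sigma(S))_{S\in\mcS}$, and let $Z_S\subseteq W_S$ be $k_S$-subspaces. We say that a prime $p$ {\bf cuts out} $(Z_S)_S$ if it splits completely in $M$ and
$$
Z_S=\{\xi\in W_S\;|\;\xi_p=0\}\quad\text{for every }S\in\mcS.
$$

\begin{lemma}\label{lem:Chebotarev}
Suppose that $\Sigma$ is full and that $Z_S$ has codimension at most $d_S$ in $W_S$ for every $S\in\mcS$. Then there are a finite Galois extension $F/\Q$ containing $M$, with $F^{\ab}=M^{\ab}$, and an element $g\in\Gal(F/M)$, such that every prime which is unramified in $F$ and has Frobenius conjugate to $g$ cuts out $(Z_S)_S$.
\end{lemma}

\begin{proof}
Write $A_S=S^D$ in the case of the first family and $A_S=S$ in the case of the second. The $A_S$ are pairwise non-isomorphic non-trivial simple $\F_3[\Gamma]$-modules, and $A_S$ has dimension $d_S$ over its endomorphism field $k_S$. Each $\xi\in W_S$ restricts to an equivariant homomorphism $\Gal(\overline{\Q}/M)\to A_S$. We obtain an equivariant homomorphism
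$$
e:\Gal(\overline{\Q}/M)\longrightarrow Y:=\bigoplus_{S\in\mcS}\Hom_{k_S}(W_S,A_S).
$$
We claim that $e$ is surjective. Otherwise, as $Y$ is semisimple, the image of $e$ is killed by a non-zero $\Gamma$-homomorphism $Y\to A_S$ for some $S$. By Schur's lemma, such a homomorphism is the evaluation at some non-zero $\xi\in W_S$. Then $\xi$ vanishes over $M$, contradicting Lemma \ref{lem:injective}.

Let $F$ be the fixed field of the kernel of $e$. It is Galois over $\Q$, and $\Gal(F/M)\cong Y$. Since $Y$ has no non-zero quotient with trivial $\Gamma$-action, $\Gal(F/M)$ lies in the commutator subgroup of $\Gal(F/\Q)$, and so $F^{\ab}=M^{\ab}$. By the assumption on the codimensions, we can choose $g=(g_S)_S\in Y$ with $\ker g_S=Z_S$ for all $S$. If $p$ is unramified in $F$ and $g$ is the Frobenius element of a prime above it, then $p$ splits completely in $M$. Moreover, $\xi\in W_S$ is locally trivial at $p$ if and only if $g_S(\xi)=0$.
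\end{proof}

In particular, by the Chebotarev density theorem, infinitely many primes cut out $(Z_S)_S$.

\begin{lemma}\label{lem:step}
Let $\Sigma=(P,Q)$ be a type, let $p\notin P\cup Q$ be a prime with $p\nmid f$ that splits completely in $M$, and let $S\in\mcS$.
\begin{enumerate}
\item[(i)] Adding $p$ to $P$ replaces $V_\Sigma(S)$ by its subspace of classes that are locally trivial at $p$, replaces $U_\Sigma(S)$ by a space containing it, and lowers $v_\Sigma(S)-u_\Sigma(S)$ by $d_S$.
\item[(ii)] Adding $p$ to $Q$ replaces $U_\Sigma(S)$ by its subspace of classes that are locally trivial at $p$, replaces $V_\Sigma(S)$ by a space containing it, and raises $v_\Sigma(S)-u_\Sigma(S)$ by $d_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $p\equiv1\pmod3$ and $\Fr_p=1$, so this follows from the definitions and Lemma \ref{lem:Wiles}.
\end{proof}

\begin{proposition}\label{prp:prepare}
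Every type extends to a full type $\Sigma$ such that $u_\Sigma(S)=2d_S$ and $v_\Sigma(S)=3d_S$ for every $S\in\mcS$.
\end{proposition}

\begin{proof}
We extend the given type $(P,Q)$ in several steps, and write $u_S,v_S$ for the current dimensions. Since $\Gamma=G\times\{\pm1\}$, every conjugacy class of $G$ is the Frobenius class of infinitely many primes $q\equiv1\pmod3$. We may therefore first arrange that the type is full and that the Frobenius classes of the primes in $Q$, counted with multiplicity, are those of the primes in $P$ together with the class of $c$. Then $u_S=v_S$ for all $S$, by Lemma \ref{lem:Wiles}.

From here on we use Lemmas \ref{lem:Chebotarev} and \ref{lem:step}. Add to $Q$ a prime that cuts out subspaces of codimension $\min\{u_S,d_S\}$ in the groups $U(S)$. With $u_S'=\max\{u_S-d_S,0\}$, the pair of dimensions becomes $(u_S',u_S'+d_S)$. Next add to $P$ a prime that cuts out subspaces of codimension $d_S$ in the new groups $V(S)$.The pair becomes $(u_S',u_S')$. After finitely many repetitions of these two steps, we have $u_S=v_S=0$ for all $S$.

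Now add to $P$ any two new primes that split completely in $M$, which gives $(u_S,v_S)=(2d_S,0)$. Finally add to $Q$ three primes that cut out the whole groups $U(S)$. This gives $(u_S,v_S)=(2d_S,3d_S)$.
\end{proof}

The point of the next proposition is that it imposes a separate condition on each of the five primes, and none on their relation to each other.

\begin{proposition}\label{prp:last}
Let $\Sigma=(P,Q)$ be as in Proposition \ref{prp:prepare}. There are finite Galois extensions $F_1,\dots,F_5$ of $\Q$ containing $M$, with $F_i^{\ab}=M^{\ab}$, and elements $g_i\in\Gal(F_i/M)$ with the following property. Whenever $p_1,\dots,p_5$ are distinct sufficiently large primes such that the Frobenius of $p_i$ in $F_i$ is conjugate to $g_i$, the type
$$
\big(P\cup\{p_1,p_2,p_3\},\;Q\cup\{p_4,p_5\}\big)
$$
is acyclic.
\end{proposition}

\begin{proof}
For each $S\in\mcS$ choose subspaces $Z_{1,S},Z_{2,S},Z_{3,S}$ of $V_\Sigma(S)$ and $Z_{4,S},Z_{5,S}$ of $U_\Sigma(S)$, all of codimension $d_S$, with
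$$
Z_{1,S}\cap Z_{2,S}\cap Z_{3,S}=0\quad\text{and}\quad Z_{4,S}\cap Z_{5,S}=0.
$$
Let $(F_i,g_i)$ be given by Lemma \ref{lem:Chebotarev} for $(Z_{i,S})_S$, and put $\Sigma'=(P,Q\cup\{p_4,p_5\})$. By Lemma \ref{lem:step}(ii), we have $U_{\Sigma'}(S)=0$ and $v_{\Sigma'}(S)-u_{\Sigma'}(S)=3d_S$. Thus $V_{\Sigma'}(S)$ has the same dimension as its subspace $V_\Sigma(S)$, and the two are equal. Let $\Sigma''$ be obtained from $\Sigma'$ by adding $p_1,p_2,p_3$ to $P$. By Lemma \ref{lem:step}(i), we have $V_{\Sigma''}(S)=0$ and $v_{\Sigma''}(S)-u_{\Sigma''}(S)=0$, so $\Sigma''$ is acyclic.
\end{proof}

\section{A family of elliptic curves}

We now realize an acyclic type by a curve of positive rank. Consider the five linear forms
$$
\lambda_1=m,\quad\lambda_2=8m-r,\quad\lambda_3=8m-3r,\quad\lambda_4=r,\quad\lambda_5=63m-8r,
$$
and let $E^{m,r}:=E_{a,b}$, where $a=2(6m-r)$ and $b=\lambda_1\lambda_2\lambda_3$. Expanding gives
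\begin{equation}\label{eq:factor}
a^3-27b=63mr^2-8r^3=\lambda_4^2\lambda_5.
\end{equation}
The curve $E^{m,r}$ contains the point $R=(-2\lambda_1\lambda_2,\,8\lambda_1^2\lambda_2)$, since at this point
$$
y^2+axy+by=8\lambda_1^3\lambda_2^2(8\lambda_1-2a+\lambda_3)=-8\lambda_1^3\lambda_2^3=x^3.
$$

\begin{lemma}\label{lem:forms}
For every prime $p$ there is a point of $\Z^2$ at which none of the $\lambda_i$ is divisible by $p$, and for $p\in\{2,3\}$ one can take $(1,1)$. For $p>7$, the $\lambda_i$ are pairwise linearly independent modulo $p$.
\end{lemma}

\begin{proof}
The values at $(1,1)$ are $1,7,5,1,55$. Each form has coprime coefficients, so it vanishes at exactly one point of $\mathbb{P}^1(\F_p)$, and for $p\geq5$ there are more than five such points. The determinant of any two of the forms is, up to sign, one of $1,3,8,16,63,125$.
\end{proof}

We use the following special case of the asymptotic formula of Frei, K\"onig and Tinkov\'a, which refines the theorem of Green, Tao and Ziegler \cite{GT10, GTZ12}.

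\begin{theorem}[see {\cite[Theorem 1.4]{FKT24}}]\label{thm:FKT}
Let $F_1,\dots,F_t$ be finite Galois extensions of $\Q$ with $F_i^{\ab}\subseteq\Q(\mu_f)$, and let $g_i\in\Gal(F_i/F_i^{\ab})$. Let $\psi_1,\dots,\psi_t:\Z^2\to\Z$ be affine-linear maps such that
\begin{enumerate}
\item[(i)] their linear parts are pairwise linearly independent, and simultaneously positive at some point of $\mathbb{R}^2$,
\item[(ii)] all their values are congruent to $1$ modulo $f$, and
\item[(iii)] for every prime $p$ there is $z\in\Z^2$ with $p\nmid\psi_1(z)\cdots\psi_t(z)$.
\end{enumerate}
Then the set of those $z\in\Z^2$ for which every $\psi_i(z)$ is a prime number, with Frobenius in $F_i$ conjugate to $g_i$, is not contained in a finite union of lines.
\end{theorem}

\begin{proposition}\label{prp:realize}
There are positive integers $\kappa_1,\dots,\kappa_5$ with the following property. For every $C$ there exist $(m,r)\in\Z^2$ and distinct primes $p_1,\dots,p_5>C$ such that $\lambda_i(m,r)=\kappa_ip_i$ for all $i$, and such that $E^{m,r}$ is of an acyclic type.
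\end{proposition}

\begin{proof}
By Lemma \ref{lem:forms} there is $z_0\in\Z^2$ with $z_0\equiv(1,1)\pmod 3$ such that every $\lambda_i(z_0)$ is prime to $f$. Choose distinct primes $\pi_1,\dots,\pi_5$ with $\pi_i\equiv\lambda_i(z_0)\pmod f$. Then $\pi_4\equiv\pi_5\equiv1\pmod3$, so $(\{\pi_1,\pi_2,\pi_3\},\{\pi_4,\pi_5\})$ is a type. Extend it to a type $(P,Q)$ as in Proposition \ref{prp:prepare}, and let $(F_i,g_i)$ be as in Proposition \ref{prp:last}. With $h=\#(\Z/f\Z)^\times$, put
$$
\kappa_1=\pi_1\prod_{p\in P\setminus\{\pi_1,\pi_2,\pi_3\}}p^{h},\qquad
\kappa_4=\pi_4\prod_{q\in Q\setminus\{\pi_4,\pi_5\}}q^{h},
$$
and $\kappa_i=\pi_i$ for $i\in\{2,3,5\}$. The numbers $f,\kappa_1,\dots,\kappa_5$ are pairwise coprime, and $\kappa_i\equiv\lambda_i(z_0)\pmod f$.

As $\lambda_i$ has coprime coefficients, there is a point $z_i\in\Z^2$ with coprime coordinates and $\lambda_i(z_i)=\kappa_i$. By the Chinese Remainder Theorem, choose $w\in\Z^2$ with $w\equiv z_0\pmod f$ and $w\equiv z_i\pmod{\kappa_i^2}$ for $i=1,\dots,5$. Let $D=f(\kappa_1\cdots\kappa_5)^2$ and define
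$$
\psi_i(z):=\lambda_i(w+Dz)/\kappa_i.
$$
Since $\lambda_i(w+Dz)\equiv\kappa_i\pmod{f\kappa_i^2}$, the values of $\psi_i$ are integers congruent to $1$ modulo $f\kappa_i$. This gives condition (ii) of Theorem \ref{thm:FKT}. Condition (i) holds since the $\lambda_i$ are pairwise independent and positive at $(1,1)$.

It remains to check (iii), which is clear for $p\mid f$. If $p\mid\kappa_i$, then $p>7$, and $w$ reduces to a non-zero vector in the kernel of $\lambda_i$ modulo $p$. So $p\nmid\lambda_j(w)$ for $j\neq i$ by Lemma \ref{lem:forms}, and we can take $z=0$. If $p\nmid D$, then $z\mapsto w+Dz$ is bijective modulo $p$, and we apply the first part of Lemma \ref{lem:forms}.

The points at which two of the $\psi_i$ agree, or at which one of them takes a positive integer value below a given bound, lie on finitely many lines. Hence Theorem \ref{thm:FKT} gives $z$ such that the $p_i:=\psi_i(z)$ are distinct primes, as large as we wish, with Frobenius in $F_i$ conjugate to $g_i$. Let $(m,r)=w+Dz$. By \eqref{eq:factor}, the curve $E^{m,r}$ is of type $(P\cup\{p_1,p_2,p_3\},Q\cup\{p_4,p_5\})$, which is acyclic by Proposition \ref{prp:last}.
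\end{proof}

\section{Diophantine stable curves}

Throughout this section, $E=E^{m,r}=E_{a,b}$ is a curve given by Proposition \ref{prp:realize} for some $C\geq f\kappa_1\cdots\kappa_5$. Thus $p_i$ divides $\lambda_i(m,r)$ exactly once, and does not divide $\lambda_j(m,r)$ for $j\neq i$.

\begin{lemma}\label{lem:positive}
The group $E(\Q)$ is infinite.
\end{lemma}

\begin{proof}
The function $y$ has divisor $3(T)-3(O)$, and away from $O$ and $T$ it gives the descent homomorphism $E(\Q)\to\Q^\times/\Q^{\times3}$. This sends $-T=(0,-b)$ to the class of $\lambda_1\lambda_2\lambda_3$, and $R$ to the class of $\lambda_1^2\lambda_2$. The valuations at $p_2$ and $p_3$ show that these two classes are independent, so $E(\Q)/3E(\Q)$ has dimension at least $2$. On the other hand, $E(\Q)[3]$ has dimension $1$, by the Weil pairing. Hence $\rk E(\Q)\geq1$.
\end{proof}

\begin{lemma}\label{lem:torsion}
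The torsion subgroup of $E(L)$ is a $3$-group.
\end{lemma}

\begin{proof}
Suppose that $E(L)[\ell]\neq0$ for a prime $\ell\neq3$. The field $L$ embeds into $\Q_{p_5}$. Over $\Q_{p_5}$, the curve $E$ is a Tate curve whose parameter has valuation $v_{p_5}(\Delta)=1$, and is therefore not an $\ell$-th power. So $E(L)[\ell]$ is cyclic, and it is a Galois stable line in $E[\ell]$.

If $\ell=2$, then $4x^3+(ax+b)^2$ has a rational zero. But $a$ is even and $b$ is odd, so the Newton polygon shows that every zero has $2$-adic valuation $-2/3$, a contradiction.

Now let $\ell\geq5$. As $E$ is semistable, the two Jordan--H\"older factors of $E[\ell]$ are $\Z/\ell\Z$ and $\mu_\ell$, see \cite[\S5.4]{Ser72}. Hence $E$ or an $\ell$-isogenous curve has a rational point of order $\ell$. That curve also has a rational point of order $3$, and so one of order $3\ell\geq15$. This contradicts Mazur's theorem \cite{Maz77} that a rational torsion point of an elliptic curve over $\Q$ has order at most $12$.
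\end{proof}

\begin{theorem}\label{thm:main.2}
Let $L/\Q$ be a finite Galois extension with $\sqrt{-3}\notin L$. There are semistable elliptic curves $E$ over $\Q$, with infinitely many different $j$-invariants, such that $E(\Q)$ is infinite and
$$
E(K)=E(\Q)
$$
for every $3$-semisimple subfield $K$ of $L$.
\end{theorem}

\begin{proof}
Let $E$ be as above, so that $E(\Q)$ is infinite by Lemma \ref{lem:positive}. Let $K\subseteq L$ be $3$-semisimple of degree $n$. By Proposition \ref{prp:descent}, the kernel of $\Tr:E(K)\to E(\Q)$ is finite of order prime to $3$, so it is zero by Lemma \ref{lem:torsion}. For $x\in E(K)$, the point $nx-\Tr(x)$ lies in this kernel, hence $nx\in E(\Q)$. It follows that $\sigma x-x\in E(L)[n]$ for all $\sigma\in G$. Since $3\nmid n$ by Lemma \ref{lem:semisimple}, this group is zero, again by Lemma \ref{lem:torsion}. Thus $x\in E(\Q)$.

Finally, $p_5$ divides the denominator of $j(E)$, so we obtain infinitely many $j$-invariants by letting $C$ grow.
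\end{proof}

Theorem \ref{thm:main.1} follows by Examples \ref{ex:Maschke} and \ref{ex:symmetric}. As all our curves belong to one family, we also obtain a diophantine set whose definition has the same shape in all these fields, independently of their degree:

\begin{corollary}
Let $K$ be a $3$-semisimple number field whose normal closure does not contain $\sqrt{-3}$. Then there are $a,b\in\Z$ such that
$$
\big\{x\in K\;\big|\;\exists y\in K:y^2+axy+by=x^3\big\}
$$
is an infinite subset of $\Q$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main.2} to the normal closure of $K$, and let $E_{a,b}$ be one of the curves constructed in its proof.
\end{proof}

\begin{remark}
We do not determine the rank of $E(\Q)$, and one cannot expect to make it equal to $1$ in general. Over $K=\Q(\sqrt{-1},\sqrt{41},\sqrt{73})$, every elliptic curve defined over $\Q$ has root number $+1$, and so conjecturally even rank, see \cite{DD11}. Theorem \ref{thm:main.1}(i) applies to this field.
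\end{remark}

Both of our hypotheses are used in an essential way. Semisimplicity separates the Selmer classes of the rational points from those that we annihilate, and the assumption on $\sqrt{-3}$ allows us to cancel the contribution of the real place in Lemma \ref{lem:Wiles}. In particular, our argument leaves the following open:

\begin{question}
Let $K$ be a number field of degree $6$ with group $S_6$. Is there always an elliptic curve over $\Q$ that satisfies \eqref{eq:stable}?
\end{question}

\end{document}
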